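\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}

\title{Idempotent Keisler measures without generic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

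\begin{abstract}
Chernikov and Gannon proved that the idempotent Keisler measures on a stable group are the translation-invariant measures on its type-definable subgroups, and Chernikov extended this to generically stable measures in NIP groups. We treat idempotent measures in NIP groups which are only assumed to be invariant over a small model. If such a measure is generically stable modulo the center, which is automatic when the group is abelian or stable, then over every small model it agrees with a bi-invariant measure on a type-definable subgroup. This fails in the real Heisenberg group, and for abelian groups without NIP. For a class of NIP groups containing the nilpotent and the stable ones, the stable classification holds unchanged exactly when descending chains of type-definable subgroups have bounded length. In arbitrary NIP groups we factor idempotent measures through Haar measures of compact groups of types, passing to a Shelah expansion in the most general case.
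\end{abstract}

\maketitle

\section{Introduction}

Newelski \cite{Ne} brought topological dynamics to definable groups through compact semigroups of global types. Chernikov and Gannon \cite{CG} extended the semigroup operation to Keisler measures and began to classify the \emph{idempotent} ones, those with $\mu*\mu=\mu$. There are two classical models for such a classification. On a compact group, the idempotent probability measures are the Haar measures of closed subgroups \cite{We}. On a compact semigroup, they are products of a Haar measure with measures on a left zero and a right zero semigroup \cite{Py,HR}.

The first model is followed exactly in stable theories. By \cite[Theorem 5.8]{CG}, an idempotent measure on a stable group is the unique translation-invariant measure on its type-definable stabilizer. Most later work keeps this conclusion and moves the stability assumption from the theory to the measure. The conclusion holds for generically stable measures on abelian groups \cite{CGK}, on virtually solvable groups \cite{Ho1}, and on all NIP groups \cite{Ch}; see \cite{Ho2} for NATP theories. It also holds for $G^{00}$-invariant measures in NIP groups \cite[Theorem 4.11]{CG2}. Some assumption is needed: in a real closed field, the type $0^+$ is idempotent for addition and has trivial stabilizer \cite[Example 4.5]{CG2}.

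Here we consider all idempotent measures on an NIP group $G$ that are invariant over a small model, and ask the following.
\begin{enumerate}
\item[(Q1)] Do they still come from type-definable subgroups?
\item[(Q2)] For which $G$ does the stable classification hold without change?
\item[(Q3)] What can be said about them when $G$ is arbitrary?
\end{enumerate}

Section \ref{sec:prelim} collects the facts we use. In Section \ref{sec:rev} we attach to an invariant measure $\mu$ and a sufficiently saturated small model $N$ its \emph{reverse} $\mu^\flat$, which is finitely satisfiable in $N$. For types this construction is due to Simon \cite{Si2}.

Section \ref{sec:sub} answers (Q1). Call $\mu$ \emph{generically stable modulo the center} if its image under some relatively definable homomorphism with central kernel is generically stable. Every measure has this property if $G$ is abelian or $T$ is stable. The following is contained in Theorem \ref{thm:main}.

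\begin{mainthm}
Let $G$ be a type-definable group in an NIP theory, and let $\mu$ be an invariant idempotent measure on $G$ which is generically stable modulo the center. Then $\mu*\mu^\flat$ is a bi-invariant measure on an $N$-type-definable subgroup of $G$, and it agrees with $\mu$ over $N$.
\end{mainthm}

If $\mu$ is generically stable then $\mu^\flat=\mu$, so the statement extends those of \cite{CG,Ch}. We apply Chernikov's theorem to the quotient; the abelian case does not depend on it. In an abelian NIP group it follows that idempotent measures and translation-invariant measures on subgroups have the same restrictions to small models (Corollary \ref{cor:iff}). Neither hypothesis can be dropped (Examples \ref{ex:heis} and \ref{ex:Z}). Concerning (Q2), suppose that $G$ is stable modulo a term of its upper central series. Then the stable classification holds if and only if descending chains of type-definable subgroups have bounded length (Theorem \ref{thm:chain}).

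Section \ref{sec:rees} addresses (Q3) by following the second classical model. If $\mu$ is definable, or if the language and the base model are countable, then $\mu$ is idempotent exactly when it is a \emph{Rees product} $\alpha*h_K*\beta$. Here $K$ is a compact group consisting of global types and $h_K$ is its Haar measure (Theorem \ref{thm:rees}). With no such assumption, the same holds in a Shelah expansion (Corollary \ref{cor:sh}). We do not know whether the expansion is necessary, or whether Theorem \ref{thm:chain} holds for all NIP groups.

\section{Preliminaries on Keisler measures}\label{sec:prelim}

Except in Example \ref{ex:Z}, $T=T^{\mathrm{eq}}$ is a complete NIP $\cL$-theory with monster model $\cU$. We fix a small $M\prec\cU$ and an $M$-type-definable group $G$ whose operations are restrictions of $M$-definable maps. Measures are global unless a base is mentioned. They are identified with regular Borel probability measures on type spaces, and types are identified with Dirac measures.

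By itself, \emph{invariant} means invariant under the automorphisms fixing some small model. A \emph{left-invariant measure on} a type-definable subgroup $H$ is a measure concentrated on $H$ and fixed by the left translations from $H$. Then $H$ is its left stabilizer, so $H$ is type-definable over any model over which the measure is invariant. \emph{Right-invariant} and \emph{bi-invariant} measures on $H$ are defined similarly.

For $M$-invariant $\mu$, the Morley product is
\[
(\mu_x\otimes\nu_y)(\varphi(x,y))=\int_{S_y(M')}\mu(\varphi(x,b))\,d\nu(\tp(b/M')),
\]
where $M'\succeq M$ contains the parameters of $\varphi$. So $(\mu\otimes\nu)|_{M'}$ depends on $\nu$ only through $\nu|_{M'}$. We use this constantly. The Morley powers of $\mu$ are written $\mu^{(n)}$. The \emph{law} of a definable function under a measure is the pushforward measure, and $\mu*\nu$ is the law of $xy$ under $\mu_x\otimes\nu_y$.

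\begin{fact}\label{f:prod}
\begin{enumerate}
\item The $M$-invariant measures are Borel-definable, and are exactly the measures supported on $M$-invariant types \cite[Fact 2.2, Lemma 2.10]{CG}.
\item On invariant measures $\otimes$ is associative \cite{CoGa}. It commutes with applying definable maps to the factors, so $*$ is associative too.
\item For fixed $\nu$, the map $\mu\mapsto\mu\otimes\nu$ is continuous on the space of $M$-invariant measures \cite[Proposition 6.3]{CG}.
\end{enumerate}
\end{fact}

A measure is \emph{generically stable} over $M$ if it is definable over $M$ and finitely satisfiable in $M$. A definable set is \emph{stable} if every formula $\varphi(x;y)$ with $x$ restricted to it is stable.

\begin{fact}[{\cite{HPS}, \cite[Chapter 7]{Si1}}]\label{f:gs}
Generically stable measures are closed under Morley products and definable images, and commute with all invariant measures. An invariant measure is generically stable if it commutes with itself, or if it concentrates on a stable set. Every measure over a model $B$ has a global extension which is generically stable over a model of size at most $|B|+|\cL|$.
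\end{fact}

\begin{fact}\label{f:nip}
Let $\psi(x;y)\in\cL(M)$.
\begin{enumerate}
\item \cite[Lemma 2.10]{HPS} Let $\theta$ be a measure over $M$ in the variables $(x_i)_{i<\omega},y$. If its marginal on $(x_i)_{i<\omega}$ is indiscernible over $M$, then $\theta(\psi(x_i;y))$ converges.
\item (Vapnik--Chervonenkis; see \cite[Chapter 6]{Si1}.) For $\sigma\in\{\pm1\}^n$ put
\[
R_\sigma(z_1,\dots,z_n)=\sup_d\Big|\frac1n\sum_{i=1}^n\sigma_i\mathbf 1_{\psi(z_i;d)}\Big|.
\]
The average of $R_\sigma$ over $\sigma$ is bounded by a constant $r_n$, with $r_n\to0$.
\item \cite[Chapter 7]{Si1} For every measure $\mu$, the instances of $\psi$ form a totally bounded subset of $L^1(\mu)$.
\end{enumerate}
\end{fact}

\begin{fact}[{Chernikov \cite[Theorem 1.1]{Ch}}]\label{f:ch}
A generically stable idempotent measure on $G$ is bi-invariant on a type-definable subgroup $H$. It is the only left-invariant and the only right-invariant measure on $H$.
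\end{fact}

\section{The reverse of an invariant measure}\label{sec:rev}

Let $\kappa=|M|+|\cL|$ and fix a small $\kappa^+$-saturated model $N\succeq M$. Let $\cB$ be the set of models $M\preceq B\preceq N$ of size at most $\kappa$. Any $\kappa$ members of $\cB$ have an upper bound in $\cB$.

\begin{definition}
Let $\nu$ be $M$-invariant and $B\in\cB$. A \emph{$B$-approximant} of $\nu$ is a measure which agrees with $\nu$ over $B$ and is generically stable over some member of $\cB$.
\end{definition}

Approximants exist by Fact \ref{f:gs} and the saturation of $N$. For a type $p$, the following construction gives Simon's type $R_N(p)$ from \cite{Si2}.

\begin{proposition}\label{p:rev}
For every $M$-invariant $\nu$ there is a unique measure $\nu^\flat$ with the following property: for each $C\subseteq\cU$ of size at most $\kappa$ there is $B\in\cB$ such that all $B$-approximants of $\nu$ agree with $\nu^\flat$ over $C$. Moreover:
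\begin{enumerate}
\item $\nu^\flat$ is finitely satisfiable in $N$, and $\nu^\flat|_N=\nu|_N$;
\item the operation $\flat$ commutes with $M$-definable maps and fixes generically stable measures;
\item $\nu^\flat$ commutes with every $M$-invariant measure $\lambda$;
\item $(\lambda_x\otimes\nu_y)^\flat=\nu^\flat_y\otimes\lambda^\flat_x$ for every $M$-invariant $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the values of $B$-approximants on a formula $\varphi(x;c)$ converge as $B$ increases. If not, there are $r<s$, models $B_0\subseteq B_1\subseteq\cdots$ in $\cB$, and $B_i$-approximants $\nu_i$, generically stable over $B_{i+1}$, such that $\nu_i(\varphi(x;c))$ is alternately below $r$ and above $s$. The measure $\theta_i=\nu_{i-1}\otimes\cdots\otimes\nu_0$ is generically stable over $B_i$. Hence $\nu_i\otimes\theta_i=\theta_i\otimes\nu_i$ agrees over $B_i$ with $\theta_i\otimes\nu=\nu\otimes\theta_i$. By induction $\theta_i|_M=\nu^{(i)}|_M$ for all $i$. This contradicts Fact \ref{f:nip}(1).

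Let $\nu^\flat$ be the limit. Given $C$, choose for each formula over $C$ and each $n$ a model beyond which the error is less than $1/n$, and let $B$ be an upper bound of these models. This gives the stated property, and (1) and (2) follow at once.

Now let $\varphi(x,y)$ be a formula over a model $C\succeq M$ of size at most $\kappa$, and let $\nu'$ be a $B$-approximant of $\nu$. For large $B$,
\[
(\lambda\otimes\nu^\flat)(\varphi)=(\lambda\otimes\nu')(\varphi)=(\nu'\otimes\lambda)(\varphi).
\]
The last term tends to $(\nu^\flat\otimes\lambda)(\varphi)$ by Fact \ref{f:prod}(3), applied over $N$. This proves (3).

For (4), let $\nu'$ be generically stable over $B'\supseteq B$, with $B'\in\cB$. Choose an approximant $\lambda'$ of $\lambda$ that agrees with $\lambda^\flat$ over a model containing $B'\cup C$. Then $\lambda'\otimes\nu'$ is a $B$-approximant of $\lambda\otimes\nu$, and it agrees with $\nu'\otimes\lambda^\flat$ over $C$. Let $B$ increase and use Fact \ref{f:prod}(3) again.
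\end{proof}

\section{Idempotent measures and type-definable subgroups}\label{sec:sub}

\subsection{Construction of the subgroup}

Let $\mu$ be an $M$-invariant idempotent measure on $G$ which is generically stable modulo the center. Enlarging $M$ before choosing $N$, we have a relatively $M$-definable epimorphism $\pi:G\to G'$ with central kernel such that $\eta=\pi_*\mu$ is generically stable over $M$. The measure $\eta$ is idempotent, so by Fact \ref{f:ch} it is bi-invariant on an $M$-type-definable subgroup $H'\leq G'$.

For $g\in G$ and $h\in G'$ put $g^h=aga^{-1}$, where $\pi(a)=h$. This does not depend on $a$, and by compactness it is a relatively $M$-definable function of $(g,h)$. If $G$ is abelian we take $G'$ trivial, and then $\eta$ and $h$ can be ignored throughout.

The first lemma compares a long product with the same product from which one factor is omitted. This idea comes from \cite[Proposition 2.20, Remark 2.22]{CGK}; see also \cite[Lemma 3.1]{Ho1}.

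\begin{lemma}\label{l:alt}
Let $\lambda_w$ be $M$-invariant, and let $g=g(w)$ be an $M$-definable function with law $\mu$. Under $\eta_h\otimes\mu_a\otimes\lambda_w\otimes\mu_b$, the tuples
\[
(h,w,ab),\qquad (h,w,g^h\,ab),\qquad (h,w,ab\,g^{h^{-1}})
\]
have the same law.
\end{lemma}

\begin{proof}
Let $\tau_0,\tau_1,\tau_2$ be the laws of
\[
(\pi(a),w,ab),\qquad(\pi(a),w,agb),\qquad(h,w,ab).
\]
We show that they are equal. Fix $n$ and $\varepsilon\in\{0,1,2\}^n$, and work under the measure
\[
\eta^{(n)}_{h_1\dots h_n}\otimes\mu_{a_0}\otimes\lambda_{w_1}\otimes\mu_{a_1}\otimes\cdots\otimes\lambda_{w_n}\otimes\mu_{a_n}.
\]
Put $c_i=g(w_i)$ if $\varepsilon_i=1$, and $c_i=e$ otherwise. Let
\[
\gamma_i=a_0c_1a_1\cdots c_{i-1}a_{i-1},\qquad z=\gamma_{n+1}.
\]
Put $k_i=h_i$ if $\varepsilon_i=2$, and $k_i=\pi(\gamma_i)$ otherwise.

The parts of the product $z$ to the left and to the right of $c_i$ depend on the variables to the left and to the right of $w_i$, respectively. By idempotence each has law $\mu$. So $(k_i,w_i,z)$ has law $\tau_{\varepsilon_i}$.

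The tuple $(\pi(a_{i-1}),h_i,w_i)_{i\leq n}$ has law $(\eta\otimes\eta\otimes\lambda)^{(n)}$. Replace $\pi(a_{i-1})$ by
\[
\pi(\gamma_i)=\pi(\gamma_{i-1})\pi(c_{i-1})\pi(a_{i-1})
\]
for $i=2,\dots,n$ in turn. Each step multiplies one $\eta$-coordinate by an element of $H'$ that depends only on the other coordinates. Since $\eta$ commutes with invariant measures, we may move this coordinate to the front of the Morley product. The step then preserves the law because $\eta$ is $H'$-invariant. Thus $(k_i,w_i)_{i\leq n}$ has law $(\eta\otimes\lambda)^{(n)}$, whatever $\varepsilon$ is.

Let $\varepsilon$ alternate between $j$ and $j'$, and let $n\to\infty$. By compactness we get a measure in the variables $(k_i,w_i)_{i\geq1},z$ whose marginal on the sequence is indiscernible over every small model, and whose marginals on $(k_i,w_i,z)$ alternate between $\tau_j$ and $\tau_{j'}$. Fact \ref{f:nip}(1) gives $\tau_j=\tau_{j'}$.

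As $agb=g^{\pi(a)}ab$, the map $(h,w,z)\mapsto(h,w,g(w)^hz)$ sends $\tau_0$ to $\tau_1$. Hence it preserves $\tau_2$, so the first two tuples in the statement have the same law. For the third, repeat the argument with $\pi(b)$ and final segments of $z$ in place of $\pi(a)$ and initial segments, and use $agb=ab\,g^{\pi(b)^{-1}}$.
\end{proof}

In Lemma \ref{l:alt} the variable $w$ sits in the middle of the Morley product. The reverse measure lets us move it to the end, where it behaves as a parameter. Put $\nu=\mu*\mu^\flat$. This measure is $N$-invariant, and
\begin{equation}\label{e:agree}
\nu|_N=(\mu*\mu)|_N=\mu|_N.
\end{equation}
Let $\mu'$ be the law of $g^h$ under $\eta_h\otimes\mu_g$.

\begin{lemma}\label{l:power}
For $1\leq i\leq n$, replacing $z_i$ by $kz_i$ preserves the restriction to $N$ of $\nu_{z_n}\otimes\cdots\otimes\nu_{z_1}\otimes\mu'_k$.
\end{lemma}

\begin{proof}
Since $\nu$ is $N$-invariant, we may assume $i=n$. Starting from $\lambda_0=\lambda_0'=\mu_g$, define
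\[
\lambda_j=\mu_{a_j}\otimes\lambda_{j-1}\otimes\mu_{b_j},\qquad
\lambda'_j=\mu_{a_j}\otimes\mu^\flat_{b_j}\otimes\lambda'_{j-1}.
\]
Then $\lambda_j|_N=\lambda'_j|_N$. Indeed, by induction and Proposition \ref{p:rev},
\[
(\mu^\flat\otimes\lambda'_{j-1})|_N=(\mu^\flat\otimes\lambda_{j-1})|_N
=(\lambda_{j-1}\otimes\mu^\flat)|_N=(\lambda_{j-1}\otimes\mu)|_N .
\]
So the law of $(a_nb_n,\dots,a_1b_1,g^h)$ under $\eta_h\otimes\lambda_n$ agrees over $N$ with $\nu^{(n)}\otimes\mu'$. By Lemma \ref{l:alt} with $\lambda=\lambda_{n-1}$, this law does not change when $a_nb_n$ is replaced by $g^ha_nb_n$.
\end{proof}

For $\varphi(x;y)\in\cL$, let $H_\varphi$ be the set of $k\in G$ such that
\[
\nu(\varphi(ukx;c))=\nu(\varphi(ux;c))\quad\text{for all }u\in G\text{ and all }c.
\]
Each $H_\varphi$ is a subgroup, and their intersection is the left stabilizer of $\nu$. As $\nu$ need not be definable, we do not yet know that any of these groups is type-definable.

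\begin{lemma}\label{l:inner}
Each $H_\varphi$ contains $N$-type-definable sets of $\mu$-measure arbitrarily close to $1$.
\end{lemma}

\begin{proof}
Apply Fact \ref{f:nip}(2) to $\psi(x;u,y)=\varphi(ux;y)$. Each $R_\sigma$ takes finitely many values, on $M$-definable sets. Let $z^{\sigma,k}$ be obtained from $z=(z_1,\dots,z_n)$ by replacing $z_i$ with $kz_i$ whenever $\sigma_i=1$, and put
\[
F_n(k)=2^{-n}\sum_\sigma\int R_\sigma(z^{\sigma,k})\,d\nu^{(n)}(z).
\]
This is a Borel function of $\tp(k/N)$. Lemma \ref{l:power} gives $\int F_n\,d\mu'\leq r_n$, so $\inf_nF_n=0$ almost everywhere for $\mu'$. On the other hand, fixing $d$ in the supremum and moving both averages inside the absolute value gives
\[
F_n(k)\geq\tfrac12\,\big|\nu(\psi(kx;d))-\nu(\psi(x;d))\big|\quad\text{for every }d.
\]
By regularity, $H_\varphi$ contains $N$-type-definable sets $C'$ with $\mu'(C')$ arbitrarily close to $1$.

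Take such a set with $\mu'(C')>1/2$. Bi-invariance of $\eta$ gives $\pi_*\mu'=\eta$. So $\pi(C')\cap H'$ has $\eta$-measure greater than $1/2$, and meets each of its left translates by $H'$. Hence $H'\subseteq\pi(H_\varphi)$. It follows that the $N$-type-definable set
\[
C=\{g\in G: g^h\in C'\text{ for some }h\in H'\}
\]
is contained in $H_\varphi$. Finally $\mu(C)\geq\mu'(C')$, by the definition of $\mu'$.
\end{proof}

Let $P_N$ be the set of realizations of the types in $\supp(\mu|_N)$.

\begin{theorem}\label{thm:main}
Let $\mu$ be an $M$-invariant idempotent measure on $G$ which is generically stable modulo the center, with $M$ and $N$ as above. Then $H_N=P_NP_N^{-1}$ is an $N$-type-definable subgroup of $G$. The measure $\mu*\mu^\flat$ is bi-invariant on $H_N$, is $N$-invariant, and agrees with $\mu$ over $N$.

Moreover, the left and right stabilizers of $\mu$ are both equal to $\bigcap_NH_N$, where $N$ ranges over the small $\kappa^+$-saturated models containing $M$.
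\end{theorem}

\begin{proof}
Fix $\varphi$. By Lemma \ref{l:inner} and \eqref{e:agree}, there is an $N$-type-definable $C\subseteq H_\varphi$ with $\nu(C)>1/2$. Let $X\supseteq C$ be a relatively $N$-definable subset of $G$, given by an instance of a formula $\varphi'$. For $k\in H_{\varphi'}$ we have $\nu(k^{-1}X)=\nu(X)>1/2$, so $k\in XX^{-1}$. By Lemma \ref{l:inner} for $\varphi'$, the $N$-type-definable set $XX^{-1}$ has $\mu$-measure $1$. Therefore it contains $P_N$. Intersecting over all $X$ and using compactness, we obtain
\[
P_N\subseteq CC^{-1}\subseteq H_\varphi .
\]

So the left stabilizer of $\nu$ contains $P_N$. Conversely, $\nu(P_N)=1$, so $kP_N$ meets $P_N$ for each $k$ in this stabilizer. Thus the left stabilizer is $P_NP_N^{-1}$, and this is the group generated by $P_N$. Using the third tuple in Lemma \ref{l:alt}, the same proof with right translations shows that the right stabilizer is also the group generated by $P_N$. This proves the first part.

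If $g$ stabilizes $\mu$ on either side, then the corresponding translate of $P_N$ meets $P_N$, so $g\in H_N$ for all $N$. Conversely, let $g$ lie in every $H_N$ and let $X$ be relatively definable. Choose $N$ containing $g$ and the parameters of $X$. Then $\mu(gX)=\nu(gX)=\nu(X)=\mu(X)$, and similarly on the right.
\end{proof}

\begin{corollary}\label{cor:iff}
Suppose that $G$ is abelian, or that $G$ is definable and $G/Z(G)$ is stable. For a measure $\mu_0$ on $G$ over a small model, the following are equivalent:
\begin{enumerate}
\item $\mu_0$ has an invariant extension which is idempotent;
\item $\mu_0$ has an invariant extension which is bi-invariant on a type-definable subgroup.
\end{enumerate}
\end{corollary}

\begin{proof}
Every invariant measure on $G$ is generically stable modulo the center, so (1) implies (2) by Theorem \ref{thm:main}, with $N$ containing the base of $\mu_0$. The converse is \cite[Proposition 3.19]{CG}.
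\end{proof}

\subsection{Examples}

In a real closed field, let $+\infty$ be the type above all of $\cU$, and let $0^+$ be the positive type below all positive elements of $\cU$.

\begin{example}
On $(\cU^2,+)$, the type $p=(+\infty)_x\otimes(0^+)_y$ is idempotent. In $p^\flat$, the coordinate $x$ lies just above $N$ and $y$ lies just below the positive elements of $N$. Neither type concentrates on its stabilizer. The type $p*p^\flat$ takes its first cut from $p$ and its second from $p^\flat$. It is bi-invariant on $H_N=\cU\times\mathfrak m$, where $\mathfrak m$ is the group of elements infinitesimal over $N$.
\end{example}

Suppose that a definable set $X\subseteq G$ contains no configuration $\{g,w,wg,wg^2\}$ and no configuration $\{g,w,gw,g^2w\}$. Then
\begin{equation}\label{e:23}
\theta(X)\leq2/3
\end{equation}
for every left- or right-invariant measure $\theta$ on a type-definable subgroup $H$. Otherwise we could take $g\in X\cap H$ and intersect three translates of $X$. So a type containing $X$ is not even a limit of such measures.

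\begin{example}\label{ex:heis}
Corollary \ref{cor:iff} fails for o-minimal nilpotent groups of class $2$. Over a real closed field, let $G$ be the Heisenberg group, with
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+yx').
\]
The definable type $p=(+\infty)_x\otimes(0^+)_y\otimes(0^+)_z$ is idempotent. To see this, realize the primed triple first. Then $y$ and $z+yx'$ are infinitesimal over $\cU x'y'z'$. As $\tp(y',z'/\cU)$ is determined by open cells, adding these elements to $(y',z')$ does not change its type. Also $x+x'$ is infinite over $\cU x'y'z'yz$.

The type $p$ contains the set $X$ defined by $|z|<1$ and $xy>4$. For $g=(x,y,z)$ and any $w$, the last coordinates of $w,wg,wg^2$ have second difference $xy$, and so do those of $w,gw,g^2w$. Hence $X$ contains neither configuration, and \eqref{e:23} applies.
\end{example}

\begin{example}\label{ex:Z}
Corollary \ref{cor:iff} fails for abelian groups without NIP. Consider $(\mathbb Z,+,X)$, where $X$ is the set of non-empty sums of distinct powers of $3$. This set contains no non-constant three-term progression, so \eqref{e:23} applies. But $X$, being the set of finite sums of a sequence, belongs to an idempotent ultrafilter. The limit type of this ultrafilter is a finitely satisfiable idempotent containing $X$.
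\end{example}

\subsection{When the stable classification holds}

We write $Z_n(G)$ for the terms of the upper central series, with $Z_0(G)$ trivial.

\begin{theorem}\label{thm:chain}
Let $G$ be a definable group such that $G/Z_n(G)$ is stable for some $n$. The following are equivalent:
\begin{enumerate}
\item every invariant idempotent measure on $G$ is the unique left-invariant and the unique right-invariant measure on a type-definable subgroup;
\item every idempotent type on $G$ that is finitely satisfiable in a small model is right-invariant on a type-definable subgroup;
\item some small cardinal bounds the length of all well-ordered strictly descending chains of type-definable subgroups of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

(3)$\Rightarrow$(1). By Fact \ref{f:ch}, it suffices to show that every invariant idempotent $\mu$ is generically stable. We use induction on $n$; the case $n=0$ is Fact \ref{f:gs}. Condition (3) passes to $G/Z(G)$, so by induction $\mu$ is generically stable modulo the center. The groups $H_N$ of Theorem \ref{thm:main} decrease as $N$ grows, so by (3) they are eventually equal to one group $H$. By the last part of that theorem, $\mu$ is bi-invariant on $H$.

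Fix $N$. By Proposition \ref{p:rev}(2) and (4), $\mu^\flat$ is idempotent for the opposite group. The same argument therefore shows that $\mu^\flat$ is bi-invariant on a type-definable subgroup. Both subgroups are type-definable over $N$ and $\mu|_N=\mu^\flat|_N$, so both measures concentrate on both subgroups. Hence the law of $ab$ is $\mu$ under $\mu_a\otimes\mu^\flat_b$, and is $\mu^\flat$ under $\mu^\flat_b\otimes\mu_a$. These two products are equal by Proposition \ref{p:rev}(3). So $\mu=\mu^\flat$ commutes with itself, and is generically stable.

(2)$\Rightarrow$(3). Suppose that there are arbitrarily long chains $(H_\alpha)$. Choose $g_\alpha\in H_\alpha\setminus H_{\alpha+1}$. Every type-definable subgroup is an intersection of subgroups defined by countably many formulas, so one of the latter contains $H_{\alpha+1}$ and omits $g_\alpha$. Apply the pigeonhole principle and Erd\H os--Rado, and reverse the order. We get a countable partial type $\Sigma(x;y)$ and an $M$-indiscernible sequence $(g_i,a_i)_{i<\omega}$ such that $K_i=\Sigma(\cU;a_i)$ is a subgroup, $g_j\in K_i$ for $j<i$, and $g_i\notin K_i$. By compactness and indiscernibility, some finite conjunction $\psi$ from $\Sigma$ satisfies $\psi(\cU;a_i)\cap K_ig_i=\emptyset$ for all $i$.

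Let $A_m$ be the set of products $g_{i_1}\cdots g_{i_r}$ with $r\geq1$ and $m\leq i_1<\dots<i_r$. The types finitely satisfiable in every $A_m$ form a non-empty compact left-continuous semigroup, so one of them, say $p$, is idempotent. Let $M'\succeq M$ contain all the $g_i$, and let $b\models p|_{M'}$. If (2) holds, then $b$ lies in the right stabilizer of $p$.

An element of $A_m$ with last index $i$ lies in $K_ig_i$, so it satisfies $\neg\psi(x;a_i)$, while $K_i$ contains $g_0,\dots,g_{m-1}$. By compactness there is $a\equiv_Ma_0$ such that $\neg\psi(b;a)$ holds and the subgroup $\Sigma(\cU;a)$ contains every $g_j$. Then $p$ concentrates on a subgroup which omits $b$. So $b$ does not stabilize $p$, and (2) fails.
\end{proof}

\begin{question}
The proof of (2)$\Rightarrow$(3) works for every definable group. Does (3) imply (1) in every NIP group?
\end{question}

\section{Idempotent measures in arbitrary NIP groups}\label{sec:rees}

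\subsection{Compact groups of types}

Let $S$ be the space of $M$-invariant types on $G$, and let $\fM$ be the space of regular Borel probability measures on $S$. In this section we write $*$ as juxtaposition, and $\mu(f)$ for $\int f\,d\mu$. A set is \emph{conull} if it contains a Borel set of measure $1$. The \emph{countable case} is the one in which $\cL$ and $M$ are countable.

For $f\in C(S)$, Fact \ref{f:prod}(3) and the definition of $*$ give
\begin{equation}\label{e:fub}
(\lambda\nu)(f)=\int(p\nu)(f)\,d\lambda(p)=\int(\lambda q)(f)\,d\nu(q).
\end{equation}
The first integrand is continuous. So $\supp(p\nu)\subseteq\supp(\lambda\nu)$ for $p\in\supp\lambda$, and by regularity the first equality extends to indicators of $\sigma$-compact sets. The second integrand is Borel, and is continuous if $\lambda$ is definable. In the countable case it is a Baire function, and the second equality extends to bounded Baire $f$ by the monotone class theorem. Finally, $\lambda q$ is the image of $\lambda$ under the continuous map $p\mapsto pq$, so $\supp(\lambda q)=(\supp\lambda)q$.

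\begin{lemma}\label{l:basic}
Let $f\in C(S)$ and $\mu\in\fM$.
\begin{enumerate}
\item The map $p\mapsto f(p\,\cdot)$ from $S$ to $L^2(\mu)$ is continuous.
\item If $\mu$ is idempotent, $p\in\supp\mu$ and $r\in\supp(p\mu)$, then $r\mu=p\mu$.
\item If $\mu$ is idempotent, then $(\mu t\mu)(f)=\mu(f)$ for $\mu$-almost every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map is weakly continuous, by Fact \ref{f:prod}(3) applied to measures with bounded density. Its squared norm $(p\mu)(f^2)$ is continuous as well.

(2) The continuous function $F(p)=(p\mu)(f)$ satisfies $(p\mu)(F)=F(p)$. Its variance $(p\mu)(F^2)-F(p)^2$ is continuous and non-negative, and has $\mu$-integral $(\mu\mu)(F^2)-\mu(F^2)=0$. So the variance vanishes for $p\in\supp\mu$, and then $F=F(p)$ on $\supp(p\mu)$.

(3) Let $\nu\in\fM$ have bounded density with respect to $\mu$. By (2), $p\nu\mu=p\mu$ for $p\in\supp\mu$, so $\mu\nu\mu=\mu$. Thus $\int(\mu t\mu)(f)\,d\nu(t)=\mu(f)$ for all such $\nu$.
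\end{proof}

\begin{definition}
A \emph{compact group of types} is a subgroup $K$ of $S$ with a compact Hausdorff group topology, not necessarily the induced one, such that:
\begin{enumerate}
\item each set $\{k\in K:\varphi\in k\}$ is measurable for the completed Haar measure;
\item the Keisler measure $h_K$ given by the Haar measures of these sets satisfies $kh_K=h_K$ for all $k\in K$.
\end{enumerate}
Let $u$ be the identity of $K$. A \emph{Rees product} is a measure $\alpha h_K\beta$, where $\alpha,\beta\in\fM$ satisfy
\begin{equation}\label{e:rees}
\alpha u=\alpha,\quad u\alpha=u,\qquad u\beta=\beta,\quad\beta u=u,\qquad\supp(\beta\alpha)\subseteq\cl(K).
\end{equation}
\end{definition}

Measures of the form $h_K$ are constructed from Ellis groups in \cite{CGK,HK}. The conditions \eqref{e:rees} are modelled on \cite{Py,HR}. Every Rees product is idempotent, since $ph_K=h_K$ for $p\in\cl(K)$ and hence $h_K\beta\alpha h_K=h_K$.

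\begin{proposition}\label{p:haar}
Let $m\in\fM$ be supported on $E=\{p:pm=m\}$. Let $D\subseteq\supp m$ be a conull subsemigroup with $mq=m$ for all $q\in D$. Then $m=h_K$ for a compact group of types $K\subseteq D$, with identity $u$, say. There is a continuous homomorphism $\chi:E\to K$ which sends $m$ to the Haar measure and satisfies $\chi(q)=uq$ on $D$. If $\cL$ is countable, then $K$ is metrizable.
\end{proposition}

\begin{proof}
For $p\in E$, the map $f\mapsto f(p\,\cdot)$ extends from $C(S)$ to an isometry $U_p$ of $L^2(m)$. If $\nu$ has bounded density, then $U_p^*$ sends that density to the density of $p\nu$. So $U_{pq}=U_qU_p$. By Lemma \ref{l:basic}(1), $\Gamma=\{U_p:p\in E\}$ is a compact topological monoid in the strong operator topology. Its only idempotent is the identity, so it is a compact group. It is metrizable for countable $\cL$, by Fact \ref{f:nip}(3). Put $\chi(p)=U_p^{-1}$. The measure $\chi_*m$ is left-invariant, so it is the Haar measure.

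We show that each $f\in C(S)$ lies in $V=\{g\circ\chi:g\in L^2(\Gamma)\}\subseteq L^2(m)$. As $D$ is conull, $m\nu=m$ for all $\nu$ with bounded density. Equivalently, $\int U_pf\,dm(p)$ is the constant $m(f)$. For $\Phi\in C(\Gamma^2)$ put
\[
A(\Phi)=\int\Phi(\chi(p),\chi(\cdot))\,U_pf\,dm(p)\in L^2(m).
\]
If $\Phi(\gamma,\delta)=g(\gamma\delta)g'(\delta)$, apply the preceding identity to a continuous extension of $f\cdot(g\circ\chi)$. It shows that $A(\Phi)$ is a multiple of $g'\circ\chi$. Such $\Phi$ span a dense subspace, so $A(\Phi)\in V$ always. Letting $\Phi$ run through an approximate identity in the variable $\gamma$ gives $f\in V$. Write $f=\tilde f\circ\chi$ almost everywhere, with $\tilde f$ Borel.

For $q\in D\cup\{e\}$, the continuous map $p\mapsto pq$ preserves $m$. So $f(pq)=\tilde f(\chi(p)\chi(q))$ for almost every $p$. By continuity,
\[
pq=pq'\quad\text{if }p\in\supp m,\ q,q'\in D\cup\{e\}\text{ and }\chi(q)=\chi(q').
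\]
The semigroup $\chi(D)$ is conull in $\Gamma$, so it is all of $\Gamma$. Choose $u\in D$ with $\chi(u)=1$. Then $pu=p$ on $\supp m$, and $\chi$ maps $K=uD$ isomorphically onto $\Gamma$. We identify the two groups. Since $U_uf=f$, for almost every $q\in D$ we have $f(\chi(q))=f(uq)=\tilde f(\chi(q))$. Thus $f|_K=\tilde f$ Haar-almost everywhere, and $h_K=m$.
\end{proof}

\subsection{Finding a factor}

\begin{proposition}\label{p:pure}
Let $\mu\in\fM$ be idempotent. Suppose that $\mu$ is definable, or that we are in the countable case. Then there is $\lambda\in\fM$ such that $\lambda\mu=\mu$ and the set
\[
D_\lambda=\{t\in\supp\lambda:\mu t=\lambda t=\lambda\}
\]
is $\lambda$-conull. If $\mu$ is definable, we can arrange $D_\lambda=\supp\lambda\subseteq\supp\mu$.
\end{proposition}

\begin{proof}
First let $\mu$ be definable and put $Z=\supp\mu$. Since $q\mapsto\mu q$ is continuous, \eqref{e:fub} gives $Zq=\supp(\mu q)\subseteq Z$ for $q\in Z$. The proof of Lemma \ref{l:basic}(2), applied to $F(q)=(\mu q)(f)$, gives
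\begin{equation}\label{e:def}
\mu sq=\mu q\qquad(s,q\in Z).
\end{equation}
Integrating in $q$ gives $\mu s\mu=\mu$. So $\lambda=\mu q$ works for any $q\in Z$.

Now consider the countable case. Write $\nu\equiv_n\lambda$ if $\nu^{(n)}|_M=\lambda^{(n)}|_M$. Let $\cF_n(\lambda)$ be the countable set of continuous functions
\[
p\mapsto(p\otimes\lambda^{(j)})(\psi),\qquad j<n,\ \psi\in\cL(M),
\]
and let $\cF(\lambda)=\bigcup_n\cF_n(\lambda)$. By induction, $\nu\equiv_n\lambda$ if and only if $\nu$ and $\lambda$ agree on $\cF_n(\lambda)$. In that case $\cF_{n+1}(\nu)=\cF_{n+1}(\lambda)$. If they agree on all of $\cF(\lambda)$, then $\cdots\otimes\nu\otimes\lambda\otimes\nu\otimes\lambda$ agrees with $\lambda^{(\omega)}$ over $M$. So Fact \ref{f:nip}(1) gives the familiar conclusion that
\begin{equation}\label{e:det}
\text{$\lambda$ is determined in $\fM$ by its values on $\cF(\lambda)$.}
\end{equation}

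Let $\cR=\{\lambda:\mu\lambda=\lambda,\ \lambda\mu=\mu\}$. Its members are idempotent. For $f\in C(S)$, call a measure $\lambda$ \emph{$f$-pure} if $(\mu t)(f)=\lambda(f)$ for $\lambda$-almost every $t$.

\begin{claim}
Let $\lambda\in\cR$ and $f\in C(S)$. For $\lambda$-almost every $t$, we have $(\lambda t)(f)=(\mu t)(f)$, the measure $\mu t$ is $f$-pure, and $\mu t\in\cR$.
\end{claim}

For $\nu\in\{\mu,\lambda\}$ and bounded Baire $F$, put $Q_\nu F(t)=(\nu t)(F)$. These operators extend to idempotent contractions of $L^2(\lambda)$, that is, to orthogonal projections. They satisfy $Q_\lambda Q_\mu=Q_\lambda$ and $Q_\mu Q_\lambda=Q_\mu$. Taking adjoints gives $Q_\lambda=Q_\mu$, which is the first assertion. For $F=Q_\mu f$, the variance $(\mu t)(F^2)-F(t)^2$ has $\lambda$-integral $0$, which is the second. For the third, put $f'(p)=(p\mu)(f)$. By the first assertion and Lemma \ref{l:basic}(3), almost everywhere
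\[
(\mu t\mu)(f)=(\lambda t)(f')=(\lambda t\lambda)(f')=\lambda(f')=\mu(f).
\]
Letting $f$ range over $\cF(\mu)$ and using \eqref{e:det} proves the claim.

We now choose $\lambda_n\in\cR$ which is $f$-pure for all $f\in\cF_n(\lambda_n)$, starting with $\lambda_0=\mu$. For $\lambda_n$-almost every $t$, purity gives $\mu t\equiv_n\lambda_n$, and the claim shows that $\lambda_{n+1}=\mu t$ is as required. Let $\lambda$ be a cluster point of the sequence. Then $\lambda\mu=\mu$, and $\lambda\equiv_n\lambda_n$ for all $n$, as these conditions are closed.

Let $f\in\cF(\lambda)$ be given by $j$ and $\psi(x,z)$, and put $F(t)=(\mu t)(f)$. For any $\nu\in\fM$,
\begin{align*}
\nu(F)&=(\mu_x\otimes\nu_y\otimes\lambda^{(j)}_z)(\psi(xy,z)),\\
\nu(F^2)&=(\mu_x\otimes\mu_{x'}\otimes\nu_y\otimes\lambda^{(j)}_z\otimes\lambda^{(j)}_{z'})(\psi(xy,z)\wedge\psi(x'y,z')).
\end{align*}
The second formula holds when $\nu$ is a type, because $\tp(z/M)$ and $\tp(z'/M)$ are independent. It follows for all $\nu$ by integration. Both values depend on $\nu$ only through $(\nu\otimes\lambda^{(2j)})|_M$. So for $n>2j$, the function $F$ has the same mean and variance under $\lambda$ as under $\lambda_n$, namely $\lambda_n(f)=\lambda(f)$ and $0$. Thus $\lambda$ is $f$-pure.

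By \eqref{e:det}, $\mu t=\lambda$ for $\lambda$-almost every $t$. In particular $\lambda\in\cR$. The claim and \eqref{e:det} now give $\lambda t=\lambda$ almost everywhere.
\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{thm:rees}
Let $\mu\in\fM$. Suppose that $\mu$ is definable, or that $\cL$ and $M$ are countable. Then $\mu$ is idempotent if and only if it is a Rees product.
\end{theorem}

\begin{proof}
Let $\mu$ be idempotent and take $\lambda$ from Proposition \ref{p:pure}. Then $\lambda$ is idempotent and $D_\lambda$ is a semigroup. By \eqref{e:fub}, we can choose $a\in D_\lambda$ such that $D_\lambda$ is conull for $m=a\lambda$. We have $mm=m\lambda=m$ and $\lambda m=\lambda$. For $r\in\supp m$, Lemma \ref{l:basic}(2) gives $r\lambda=m$. Since $\supp(rm)\subseteq\supp m$, it follows that $rm=(rm)\lambda=m$.

So Proposition \ref{p:haar} applies with $D=D_\lambda\cap\supp m$, and yields $K$, $u$ and $\chi$. Put $\rho=u\mu=m\mu$. Then
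\[
u\lambda=m,\qquad\lambda\rho=\mu\rho=\mu,\qquad k\rho=\rho\quad(k\in K),
\]
and for $t\in D_\lambda$ we have $\rho t=m$ and $ut\in K$. Also $\supp\rho\subseteq E$, because $\rho u=m$ and $um=m$. It suffices to find $\alpha,\beta$ satisfying \eqref{e:rees} with $\alpha m=\lambda$ and $m\beta=\rho$, since then $\alpha m\beta=\lambda\rho=\mu$.

\emph{The countable case.} We use the following observation. Let $v,w$ be independent measurable maps from a $\nu$-conull set to compact metrizable spaces. Then some $\sigma\in\fM$ concentrates on one fibre of $v$ and has $w_*\sigma=w_*\nu$. Indeed, by Lusin's theorem $(v,w)$ is continuous on compact sets $C_n$ with conull union. By Fubini's theorem, for some $k$ the sets $w(C_n\cap v^{-1}(k))$ have conull union. We lift $w_*\nu$ to the compact sets $C_n\cap v^{-1}(k)$ one piece at a time.

Apply this to $\lambda$ on $D_\lambda$, with $v(t)=\chi(ut)=ut$ and $w(t)=((tm)(f))_{f\in\cF(\lambda)}$. Right multiplication by $k\in K$ preserves $\lambda$ and $w$ and translates $v$. Averaging over $k$ shows that $v$ and $w$ are independent. We get $\sigma$ on a fibre $v^{-1}(k)$, and $\sigma m=\lambda$ by \eqref{e:det}. Then $\alpha=\sigma k^{-1}$ concentrates on $D_\lambda$ and satisfies $\alpha u=\alpha$, $u\alpha=u$ and $\alpha m=\lambda$.

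Since $\rho u=\rho\alpha=m$, the set of $r\in\supp\rho$ such that $ru\in D$ and $D$ is $r\alpha$-conull is $\rho$-conull. On it take $v=\chi$ and $w(r)=((mr)(f))_{f\in\cF(\rho)}$. These maps are independent, because left multiplication by $K$ preserves $\rho$-integrals of Baire functions, fixes $w$ and translates $v$. We get $\sigma'$ on a fibre $v^{-1}(l)$, with $m\sigma'=\rho$. Then $\beta=l^{-1}\sigma'$ satisfies $u\beta=\beta$ and $m\beta=\rho$. The measure $\sigma'u$ concentrates on $D\cap\chi^{-1}(l)$, so $\beta u=u$. The measure $\sigma'\alpha$ concentrates on $D$, so $\supp(\beta\alpha)\subseteq\cl(K)$.

\emph{The definable case.} Now $D_\lambda=\supp\lambda$ and $D=\supp m$. For a continuous probability density $g$ on $K$, put
\[
d\lambda_g(t)=g(ut)\,d\lambda(t),\qquad dm_g=(g\circ\chi)\,dm,\qquad d\rho_g=(g\circ\chi)\,d\rho .
\]
Let $(\alpha,\sigma)$ be a cluster point of $(\lambda_g,\rho_g)$ as $g$ runs through an approximate identity with shrinking supports.

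For $q\in D$, the map $t\mapsto tq$ preserves $\lambda$, and $utq=(ut)\chi(q)$ for $t\in D_\lambda$. Hence $\lambda_gu=\lambda_g$ and $\lambda_gm_{g'}=\lambda_{g\star g'}$, where $\star$ is convolution on $K$. In the limit, $\alpha u=\alpha$ and $\alpha m_{g'}=\lambda_{g'}$. In particular $\alpha m=\lambda$. The measure $\theta=u\alpha$ is supported on $\cl(K)=D$ and satisfies $\theta m_{g'}=u\lambda_{g'}=m_{g'}$ for all $g'$. So $\chi_*\theta$ is the point mass at $u$, and $\theta=u\theta=u$.

By \eqref{e:def}, the continuous function $r\mapsto(\mu r)(f)$ on $\supp\rho\subseteq\supp\mu$ is unchanged by left multiplication by $K$. Averaging over $K$ gives $\mu\rho_g=\mu\rho=\mu$, so $\mu\sigma=\mu$ by definability. Put $\beta=u\sigma$. Then $u\beta=\beta$, and $m\beta=u\mu u\sigma=u\mu\sigma=\rho$ by \eqref{e:def}. Finally, $\sigma u$ is supported on $D\cap\chi^{-1}(u)$ and $\sigma\alpha$ is supported on $D$. So $\beta u=u$ and $\supp(\beta\alpha)\subseteq\cl(K)$.
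\end{proof}

To treat an arbitrary $\mu\in\fM$, take $N$ as in Section \ref{sec:rev}, and let $N^{\Sh}$ be its expansion by all externally definable sets. The theory of $N^{\Sh}$ is NIP and eliminates quantifiers \cite{Sh}. So measures over $N^{\Sh}$ correspond to global $\cL$-measures finitely satisfiable in $N$. Each of them has a unique global extension definable over $N^{\Sh}$ \cite[Section 2]{CPS}. Let $\mu^\sharp$ be this extension of $\mu^\flat$. It extends $\mu|_N$, so it determines $\mu$.

\begin{corollary}\label{cor:sh}
A measure $\mu\in\fM$ is idempotent if and only if $\mu^\sharp$ is a Rees product in the theory of $N^{\Sh}$.
\end{corollary}

\begin{proof}
Let $\theta$ be a measure over $N^{\Sh}$ and let $\varphi(x,y)\in\cL(\cU)$. Compare $(\mu^\sharp_x\otimes\theta_y)(\varphi)$, computed in the expansion, with $(\theta_y\otimes\mu^\flat_x)(\varphi)$, computed in $T$. Both are continuous and affine in $\theta$, and they agree on types realized in $N$. So they are equal by \cite[Proposition 2.11]{CG}. Taking $\theta=\mu^\flat$ and using Proposition \ref{p:rev}(4), we see that $\mu^\sharp\mu^\sharp$ and $(\mu\mu)^\sharp$ agree over $N^{\Sh}$. Both are definable over $N^{\Sh}$, so they are equal. Now apply Theorem \ref{thm:rees} to $\mu^\sharp$.
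\end{proof}

\begin{question}
Is every invariant idempotent measure on an NIP group a Rees product in the original theory?
\end{question}

\end{document}
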